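\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[A short proof of two obstructions for Gabor frames]{A short proof of two obstructions for Gabor frames of the second order B-spline}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{B-splines, frame set, Gabor frames, partition of unity}

\begin{abstract}
The frame set of a window $g\in L^2(\R)$ records the lattices $a\Z\times b\Z$ along which $g$ generates a Gabor frame. Lemvig and Nielsen conjectured that, for positive integers $k>m$, the frame set of the second order B-spline $Q_2$ misses the hyperbolic segment
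$$ab=\frac{2k+1}{2(2m+1)}<1,\qquad \Big|b-\frac{2k+1}{2}\Big|\le\frac{k-m}{2(2m+1)},$$
and Nielsen conjectured that it misses the points $\big(\frac1{2m},\frac{2k+1}{2}\big)$ with $\gcd(4m,2k+1)=1$. Ghosh and Selvan confirmed both statements by a long case analysis of a matrix symbol. We give a short, self-contained proof, which comes down to solving $m$ homogeneous linear equations in $m+1$ unknowns. It covers the closed segments and needs no coprimality assumption.
\end{abstract}
\maketitle

\section{Introduction}
A central question of time-frequency analysis asks which lattices allow a stable expansion of signals with a prescribed window. For $g\in L^2(\R)$ and $a,b>0$, the Gabor system $\mathcal G(g,a,b)=\{e^{2\pi ibl\cdot}g(\cdot-as): l,s\in\Z\}$ is called a frame if, for some $A,B>0$,
\begin{equation}\label{frame}
A\|f\|^2\le\sum_{l,s\in\Z}\big|\langle f,e^{2\pi ibl\cdot}g(\cdot-as)\rangle\big|^2\le B\|f\|^2,\qquad f\in L^2(\R).
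\end{equation}
The pairs $(a,b)$ with this property make up the frame set $\mathcal F(g)$. They all satisfy $ab\le1$ by the density theorem. We refer to \cite{mystery} for a survey, and to \cite{abc,TP} for the frame sets of the characteristic function of an interval and of totally positive windows.

For the second order B-spline
$$Q_2(x)=\max\{1-|x|,0\},$$
only parts of the frame set are known; the hyperbolas $ab=1/q$, $q\in\mathbb N$, were treated recently in \cite{HL,SF}. Lemvig and Nielsen \cite{LN} refuted the simple description of $\mathcal F(Q_2)$ proposed in \cite{mystery} by finding hyperbolic segments in its complement. Their work led to two further predictions.

\begin{conj}[\textbf{Lemvig and Nielsen} \cite{LN}]\label{conj1}
Suppose that $k>m$ are positive integers and that $a_0=\frac1{2m+1}$ and $b_0=\frac{2k+1}2$ satisfy $a_0b_0<1$. Then $(a,b)\notin\mathcal F(Q_2)$ whenever
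\begin{equation}\label{segment}
ab=\frac{2k+1}{2(2m+1)}\quad\text{and}\quad |b-b_0|\le a_0\,\frac{k-m}{2}.
\end{equation}
\end{conj}

\begin{conj}[\textbf{Nielsen} \cite{Nielsen}]\label{conj2}
Suppose that $k>m$ are positive integers with $2k+1<4m$ and $\gcd(4m,2k+1)=1$. Then $\big(\frac1{2m},\frac{2k+1}2\big)\notin\mathcal F(Q_2)$.
\end{conj}

The purpose of this note is to give a simple proof of the following result.

\begin{thm}[\textbf{Ghosh and Selvan} \cite{GS}]\label{main}
Both Conjecture \ref{conj1} and Conjecture \ref{conj2} hold.
\end{thm}

Part of the theorem is accessible by other short arguments. When $2k+1$ is coprime to $1/a_0$, Gr\"ochenig's partition of unity argument \cite{partition} gives the point $(a_0,b_0)$; it also gives Conjecture \ref{conj2}. Lemvig \cite{Lemvig} combined that argument with the partial partition of unity from \cite{LN} and obtained segments for B-splines of every order. In the setting of Conjecture \ref{conj1}, his theorem assumes $\gcd(2k+1,2m+1)=1$ and yields the range $|b-b_0|\le a_0(k-m-\frac12)/2$, which is shorter than \eqref{segment}. To our knowledge, the whole segment has been reached only in \cite{GS}. There the entries of a matrix symbol are evaluated region by region, and the exceptional rows are enumerated by means of sums of floor functions.

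Our proof borrows from all these papers. The sequences $v_n$ in \eqref{vn} are the differences of columns introduced in \cite{GS}, where their oddness is also used. Adding two translates of a periodization is the idea of \cite{partition}, and Lemma \ref{flat} is a case of the partial partition of unity used in \cite{LN,Lemvig}. Dimension counts based on parity appear in \cite{Lyu,UZ}. The new step is to discard the columns for which the partition of unity fails, and to apply parity to those that remain. These are odd and antiperiodic, so they lie in a space of dimension $m$, and there are at least $m+1$ of them. No entry has to be evaluated.

Section 2 contains a standard necessary condition for the frame property, with its proof. Three short lemmas follow in Section 3, and Section 4 deduces Theorem \ref{main} from them.

\section{A necessary condition for Gabor frames}
The next lemma is an easy consequence of the link between Gabor frames and sampling in shift-invariant spaces \cite{Janssen,RS}. We prove it directly, so that nothing below depends on an outside result.

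\begin{lem}\label{criterion}
Let $a,b>0$. If a nonzero periodic sequence $(c_n)_{n\in\Z}$ satisfies
\begin{equation}\label{null}
\sum_{n\in\Z}c_n\,Q_2\Big(as-\frac nb\Big)=0\qquad\text{for all }s\in\Z,
\end{equation}
then $(a,b)\notin\mathcal F(Q_2)$.
\end{lem}

\begin{proof}
Suppose that \eqref{frame} holds for $g=Q_2$. For $R>1$ and $0<\delta<1/b$, take $f=\sum_{|n|\le bR}c_n\chi_{[n/b,\,n/b+\delta]}$. Since $Q_2$ is even,
$$\langle f,e^{2\pi ibl\cdot}Q_2(\cdot-as)\rangle=\int_0^\delta F_R(as-x)e^{-2\pi iblx}\,dx,$$
where $F_R(y)=\sum_{|n|\le bR}c_nQ_2(y-n/b)$. Parseval's identity on $[0,1/b]$ therefore turns the lower bound in \eqref{frame} into
$$A\delta\sum_{|n|\le bR}|c_n|^2\le\frac1b\sum_{s\in\Z}\int_0^\delta|F_R(as-x)|^2\,dx.$$
As $F_R$ is continuous with compact support, dividing by $\delta$ and letting $\delta\to0$ gives
\begin{equation}\label{limit}
Ab\sum_{|n|\le bR}|c_n|^2\le\sum_{s\in\Z}|F_R(as)|^2.
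\end{equation}
Now $F_R(as)=0$ for $|as|\le R-1$ by \eqref{null}, and for $|as|\ge R+1$ because $Q_2$ is supported in $[-1,1]$. At most $2(2/a+1)$ values of $s$ remain, and $|F_R|\le(2b+1)\max_n|c_n|$. So the right side of \eqref{limit} stays bounded as $R\to\infty$, while the left side tends to infinity. This is a contradiction.
\end{proof}

\section{Key Lemmas}
We begin with the only computation of values of $Q_2$ that the proof requires.

\begin{lem}\label{flat}
If $h>0$ and $\dist(x,h\Z)\ge|h-1|$, then $\sum_{j\in\Z}Q_2(x-hj)=2-h$.
\end{lem}

\begin{proof}
By periodicity we may take $0\le x\le h$. Then $x$ and $h-x$ are both at least $|h-1|$, and hence both are at most $h-|h-1|\le1$. The terms $j=0,1$ thus add up to $(1-x)+(1-(h-x))=2-h$. For every other $j$ we have $|x-hj|\ge h+|h-1|\ge1$, and the term vanishes.
\end{proof}

To treat both conjectures together, fix positive integers $k>m$, an integer $N\in\{2m,2m+1\}$, and $a,b>0$ with
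\begin{equation}\label{setting}
ab=\frac{p}{2N},\quad\text{where }p=2k+1.
\end{equation}
Put
$$h=Na=\frac p{2b},\qquad G(x)=\sum_{j\in\Z}Q_2(x-2hj),$$
and define, for $n=1,\dots,k$,
\begin{equation}\label{vn}
v_n(s)=G\Big(as-\frac nb\Big)-G\Big(as+\frac nb\Big),\qquad s\in\Z.
\end{equation}
We call $n\in\{1,\dots,k\}$ \emph{admissible} if $\dist(n/b,a\Z)\ge|h-1|$.

\begin{lem}\label{dependent}
If at least $m+1$ indices are admissible, then the sequences $v_1,\dots,v_k$ are linearly dependent.
\end{lem}

\begin{proof}
Let $n$ be admissible. Since $h\Z\subseteq a\Z$, both points $x=as\pm n/b$ are at distance at least $|h-1|$ from $h\Z$. At both of them Lemma \ref{flat} gives
$$G(x)+G(x+h)=\sum_{j\in\Z}Q_2(x-hj)=2-h.$$
Subtracting these two identities, and recalling that $h=Na$ and that $G$ is even, we obtain
\begin{equation}\label{symmetries}
v_n(s+N)=-v_n(s),\qquad v_n(-s)=-v_n(s),\qquad s\in\Z.
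\end{equation}
Choose a combination $v=\sum\gamma_nv_n$ over the admissible indices, with coefficients not all zero, such that
$$v(1)=\dots=v(m)=0.$$
This is possible because there are more unknowns than equations. By the second identity in \eqref{symmetries}, $v$ vanishes on $\{-m,\dots,m\}$. This set meets every residue class modulo $N$, since $N\le2m+1$. By the first identity, $v$ vanishes on all of $\Z$.
\end{proof}

\begin{lem}\label{count}
Suppose that $|b-\frac p2|\le\frac{k-m}{2N}$ and that $d=\gcd(2N,p)$ divides $k-m$. Then at least $m+1$ indices are admissible.
\end{lem}

\begin{proof}
Since $1/b=2Na/p$, we have
$$|h-1|=\frac1b\Big|b-\frac p2\Big|\le\frac ap\,(k-m),\qquad \dist\Big(\frac nb,a\Z\Big)=\frac ap\dist(2Nn,p\Z).$$
Hence $n$ is admissible unless
\begin{equation}\label{bad}
2Nn\equiv j\pmod p\quad\text{for some integer $j$ with }|j|<k-m.
\end{equation}
Here $j$ must be one of the $2(k-m)/d-1$ multiples of $d$ in this range, and each of them gives $d$ solutions $n$ modulo $p$. So \eqref{bad} has at most $2(k-m)-1$ solutions in $\{-k,\dots,k\}$. The set of solutions is symmetric and contains $0$, so at most $k-m-1$ of them are positive. This leaves at least $m+1$ admissible indices in $\{1,\dots,k\}$.
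\end{proof}

\section{Proof of Theorem \ref{main}}
We first show that, in the setting \eqref{setting}, the existence of $m+1$ admissible indices implies $(a,b)\notin\mathcal F(Q_2)$. Lemma \ref{dependent} provides $\gamma_1,\dots,\gamma_k$, not all zero, with $\sum_{n=1}^k\gamma_nv_n=0$. Let $(c_n)$ be the $p$-periodic sequence with $c_0=0$ and $c_{\pm n}=\pm\gamma_n$ for $1\le n\le k$. Because $p/b=2h$, grouping the terms modulo $p$ gives
$$\sum_{n\in\Z}c_nQ_2\Big(as-\frac nb\Big)=\sum_{n=-k}^kc_nG\Big(as-\frac nb\Big)=\sum_{n=1}^k\gamma_nv_n(s)=0$$
for every $s\in\Z$, and Lemma \ref{criterion} applies. It remains to find $m+1$ admissible indices in each case.

\medskip\noindent
\underline{\textbf{Proof of Conjecture \ref{conj1}:}} Take $N=2m+1$. Then \eqref{segment} says that $ab=\frac p{2N}$ and $|b-\frac p2|\le\frac{k-m}{2N}$. The number $d=\gcd(2N,p)$ is odd and divides $2p-2N=4(k-m)$, so it divides $k-m$. Lemma \ref{count} supplies the required indices.

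\medskip\noindent
\underline{\textbf{Proof of Conjecture \ref{conj2}:}} Take $N=2m$, $a=1/N$ and $b=p/2$. Then $h=1$, so all $k\ge m+1$ indices are admissible. \qed

\begin{rem}
The hypothesis $\gcd(4m,2k+1)=1$ of Conjecture \ref{conj2} was not used. When it does hold, Lemma \ref{count} applies with $N=2m$ and $d=1$, and shows that $\mathcal F(Q_2)$ misses the whole segment
$$ab=\frac{2k+1}{4m},\qquad\Big|b-\frac{2k+1}2\Big|\le\frac{k-m}{4m}.$$
This segment was predicted and left open in \cite{GS}. It also follows from Lemvig's theorem \cite{Lemvig}.
\end{rem}

\begin{rem}
Allowing $d>1$ in Lemma \ref{count} matters for Conjecture \ref{conj1}, because cancelling a common factor in $ab$ changes the segment. For instance, $(m,k)=(4,7)$ and $(m,k)=(1,2)$ both give $ab=\frac56$, but with $b\in[\frac{22}3,\frac{23}3]$ and $b\in[\frac73,\frac83]$, respectively.
\end{rem}

\begin{rem}
For $(m,k)=(1,2)$, the case settled in \cite{LN}, one finds $v_1(1)=2a$ and $v_2(1)=6a/5$ for all $b\in[\frac73,\frac83]$. Thus the $5$-periodic sequence with $(c_0,\dots,c_4)=(0,3,-5,5,-3)$ solves \eqref{null} along the entire segment.
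\end{rem}

\end{document}
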